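\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
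\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\renewcommand{\L}{\mathcal{L}}

\title[Finiteness of the category of HC bimodules]{Finiteness of the category of Harish-Chandra bimodules over quantized symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the category of Harish-Chandra bimodules over any two quantizations of a conical symplectic resolution is equivalent to the category of finite dimensional modules over a finite dimensional algebra. In particular, it has enough projectives and injectives. The same holds for symplectic quotient singularities, and for any conical symplectic singularity provided the two quantizations have finite length as bimodules. Without this condition, we show that there are finitely many simple objects. The main tool is a cogenerator attached to each symplectic leaf.
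\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Symplectic singularities}
We begin with the geometric setting, following \cite{Be}. A normal affine variety $X$ over $\C$ has \emph{symplectic singularities} if its smooth locus carries a symplectic form that extends to a regular 2-form on a resolution. The algebra $A=\C[X]$ is then Poisson. We call $X$ \emph{conical} if $A=\bigoplus_{i\ge0}A_i$ is graded, $A_0=\C$, and the bracket has degree $-d$ for some $d>0$. We fix such an $X$ throughout. Examples include affine Nakajima quiver varieties at parameter zero, nilpotent Slodowy slices, and quotients of symplectic vector spaces by finite groups.

By \cite[Theorems 2.3 and 2.5]{Ka}, $X$ has finitely many symplectic leaves, and the normalization of each leaf closure has symplectic singularities. The leaves are $\C^*$-stable, and every closed Poisson subvariety is a union of leaves. By \cite{Na}, the algebraic fundamental group $\Gamma_\L$ of every leaf $\L$ is finite.

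\subsection{Quantizations}\label{intro quantizations}
\begin{definition}
Let $\A_\hbar$ be a non-negatively graded flat $\C[\hbar]$-algebra with $\deg\hbar=d$. Suppose we are given a graded isomorphism $\A_\hbar/\hbar\A_\hbar\cong A$ under which $\hbar^{-1}[\bullet,\bullet]$ induces the Poisson bracket. The filtered algebra $\A=\A_\hbar/(\hbar-1)$ is called a \emph{quantization} of $X$.
\end{definition}

Note that $\A$ is Noetherian and $\ZZ/d$-graded. The algebras $\A_\lambda$ attached to a symplectic resolution in \cite{BPW}, or to a $\mathbb{Q}$-factorial terminalization in \cite{Lo21a}, are of this form.

We say that $\A$ has \emph{finite length} if it has finite length as a bimodule over itself. Losev proved this, for all parameters, in the following cases.
\begin{itemize}
\item[(a)] $\A=\A_\lambda$ and $X$ has a projective symplectic resolution \cite[Theorem 1.3]{Lo17}.
\item[(b)] $\A$ is a quantum Hamiltonian reduction of a Weyl algebra by a reductive group \cite[Theorem 1.3]{Lo17}.
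\item[(c)] $\A=eH_ce$ is a spherical symplectic reflection algebra. Here $H_c$ has finite length by \cite[Theorem 1.4]{Lo21a}, and the map $\I\mapsto H_c\I H_c$ on ideals is injective.
\end{itemize}

\subsection{Harish-Chandra bimodules}
Fix two quantizations $\A',\A$ of $X$. By a \emph{pair} we mean an element $\ba=(a',a)\in\A'_\hbar\times\A_\hbar$ whose components have the same image $\bar{\ba}\in A$. Pairs are closed under products and under the bracket $\{\ba,\bb\}=\hbar^{-1}([a',b'],[a,b])$.

\begin{definition}
An $\A'$-$\A$-bimodule $\B$ is \emph{Harish-Chandra} (HC) if it has an exhaustive bimodule filtration, bounded from below, such that
\begin{itemize}
\item $a'b-ba\in\B_{\le i+j-d}$ for every pair $(a',a)$ of degree $i$ and every $b\in\B_{\le j}$;
\item $\gr\B$ is a finitely generated $A$-module.
\end{itemize}
We call such a filtration \emph{good}, and write $\HC(\A',\A)$ for the full subcategory of HC bimodules.
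\end{definition}

The \emph{support} of $\B$ is the support of $\gr\B$. It is a union of leaves, and we denote its dimension by $\delta(\B)$. If the closure of a leaf $\L$ is a component of the support, $\mult_\L\B$ denotes the length of $\gr\B$ at the generic point of $\L$. If the support misses $\L$, we set $\mult_\L\B=0$.

\subsection{Goal and structure of the paper}
A $\C$-linear abelian category is called \emph{finite} if it is equivalent to the category of finite dimensional modules over a finite dimensional algebra. We ask whether $\HC(\A',\A)$ is finite. The answer is given by the following theorem.

\begin{theorem}\label{main}
Let $\A',\A$ be quantizations of a conical symplectic singularity.
\begin{enumerate}
\item $\HC(\A',\A)$ has finitely many isomorphism classes of simple objects.
\item If $\A'$ and $\A$ have finite length, then $\HC(\A',\A)$ is finite. In particular, it is finite in cases (a), (b) and (c), for all parameters.
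\end{enumerate}
\end{theorem}

When $\A'=\A$, the hypothesis in (2) is also necessary, because $\A$ is an object of $\HC(\A,\A)$. We do not prove that it holds for every $X$.

For central reductions of enveloping algebras, finiteness follows from the work of Bernstein and Gelfand \cite{BG}. For rational Cherednik algebras, Simental showed that there are enough injectives \cite{Si}. Both arguments use category $\mathcal{O}$, which is not available in general, since $X$ need not carry a Hamiltonian torus action. For general $X$, Losev described the quotient of $\HC(\A,\A)$ by the bimodules with proper support \cite{Lo21b}. Theorem \ref{main} concerns the whole category. It needs neither a torus action nor a localization theorem, and it does not assume that the formal slices of $X$ are conical.

The proof has three parts.

\subsubsection{Modules along a leaf}
In Section \ref{section classical} we bound the graded Poisson modules that embed in a given module over the formal neighbourhood of a point of $\L$. This is where the finiteness of $\Gamma_\L$ is used.

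\subsubsection{A cogenerator for a leaf}
In Section \ref{section cogenerator} we construct one HC bimodule $\G$ such that all HC bimodules killed by two given ideals embed, along $\L$, into sums of copies of $\G$. The idea of taking finite vectors in a completion and controlling them by $\Gamma_\L$ is due to Losev \cite{Lo17}. When the slices are conical, such a $\G$ can also be obtained from his right adjoint to the restriction functor \cite[Section 2.4]{Lo21a}. We use matrix coefficients and generalized Euler eigenvectors in place of a grading on the slice.

\subsubsection{Gluing the leaves}
In Section \ref{section gluing} we use idempotent ideals to bound the length of a HC bimodule in terms of its socle, and deduce Theorem \ref{main}. This step parallels the construction of projective perverse sheaves in \cite{MV,CW}. Section \ref{section applications} contains applications.

\section{Preliminaries}
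\subsection{Rees bimodules}\label{subsection rees}
We use the following standard facts, cf.\ \cite[Section 6.1]{BPW}. A HC bimodule $\B$ is finitely generated on each side. Its subbimodules and quotients are HC, and so is $\I'\otimes_{\A'}\B$ for any ideal $\I'\subset\A'$. The number $\delta(\B)$ is the Gelfand--Kirillov dimension of $\B$ on either side.

If $\I'$ is the left annihilator of $\B$, then acting on right generators embeds $\A'/\I'$ in a finite sum of copies of $\B$. Hence $\delta(\A'/\I')=\delta(\B)$, and likewise for the right annihilator. Finally, a simple HC bimodule has countable dimension, so its endomorphisms are scalars.

\begin{definition}
An $\A'_\hbar$-$\A_\hbar$-bimodule $M$ is \emph{Poisson} if $\hbar$ acts centrally and injectively, and the two actions of $A$ on $M/\hbar M$ agree. For a pair $\ba$ we put
\[
\nabla_\ba m=\hbar^{-1}(a'm-ma).
\]
A \emph{Poisson subbimodule} is a subbimodule stable under all $\nabla_\ba$.
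\end{definition}

Finite generation will refer to the left action. If $M$ is a finitely generated graded Poisson bimodule, then $M/(\hbar-1)M$ is HC, with associated graded $M/\hbar M$. The functor $M\mapsto M/(\hbar-1)M$ is exact on graded modules.

Conversely, a good filtration on $\B$ gives a finitely generated graded Poisson bimodule $\B_\hbar=\bigoplus_j\B_{\le j}$, on which $\hbar$ acts by the inclusions $\B_{\le j}\subset\B_{\le j+d}$. We have a diagonal embedding of bimodules
\begin{equation}\label{diagonal}
\B\hookrightarrow\bigoplus_{j\in\ZZ/d}\B=\B_\hbar/(\hbar-1)\B_\hbar .
\end{equation}

We also allow gradings by $\C$. A finitely generated $\C$-graded module is a finite direct sum indexed by cosets in $\C/\ZZ$, so it becomes $\ZZ$-graded after shifting each summand.

\subsection{Flat connections on a leaf}
Fix a leaf $\L$, and let $\pi:\tilde\L\to\L$ be the Galois cover with group $\Gamma=\Gamma_\L$. The next lemma follows the argument of \cite[Section 3]{Lo17}.

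\begin{lemma}\label{flat}
Let $\E$ be a $\C^*$-equivariant vector bundle on $\L$ with a $\C^*$-invariant algebraic flat connection. Then $\pi^*\E$ has a frame of algebraic flat sections.
\end{lemma}
\begin{proof}
The monodromy group is finitely generated and linear, hence residually finite. So the monodromy factors through $\Gamma$, and $\pi^*\E$ has a frame of holomorphic flat sections. After replacing $\C^*$ by a finite cover, the action lifts to $\tilde\L$. The space of flat sections is then a finite dimensional holomorphic representation of $\C^*$. It suffices to show that a weight vector $s$ in it is algebraic.

Let $Z$ be the normalization of $\overline\L$ in $\C(\tilde\L)$. It is an affine cone, and $Z\setminus\tilde\L$ has codimension at least 2. Extend $\pi^*\E$ to a reflexive coherent sheaf on $Z$, with homogeneous generators $s_i$. By \cite{Se}, $s$ extends holomorphically to $Z$. As $Z$ is Stein, $s=\sum f_is_i$ with $f_i$ holomorphic. Averaging over the unit circle makes each $f_i$ homogeneous, and hence regular.
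\end{proof}

\subsection{Completion at a point}\label{subsection completion}
Fix $x\in\L$. We write $\widehat A$, $\widehat\A_\hbar$ and $\widehat M$ for completions at $x$. Completion is exact on finitely generated modules, and it takes Poisson bimodules to Poisson bimodules over the completed algebras. We recall the decomposition from \cite[Appendix]{ES}, see also \cite[Section 2.5]{Lo17}.

There are $\bar w_i\in\widehat A$ that restrict to formal coordinates on $\L$ and satisfy $\{\bar w_i,\bar w_j\}=\omega_{ij}\in\C$. By the formal Poincar\'e lemma, applied order by order in $\hbar$, they lift to $w_i\in\widehat\A_\hbar$ with $[w_i,w_j]=\hbar\omega_{ij}$. We lift the same elements to $w_i'\in\widehat\A'_\hbar$. Let $\W$ be the completed Weyl algebra on these generators. Then
\[
\widehat\A_\hbar=\W\cotimes\underline\A,\qquad \widehat\A'_\hbar=\W\cotimes\underline\A',
\]
where $\underline\A,\underline\A'$ are the centralizers of $\W$. All tensor products here are over $\C[[\hbar]]$.

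Let $M$ be a finitely generated Poisson bimodule. On $\widehat M$, the operators $\nabla_{(w_i',w_i)}$ and $m\mapsto\frac12(w_i'm+mw_i)$ satisfy, up to a linear change, the relations between partial derivatives and coordinates. Taylor's formula gives, as in \cite[Section 3.3]{Lo11},
\begin{equation}\label{decomposition}
\widehat M=\W\cotimes\underline M,\qquad \underline M=\{m\in\widehat M\mid w_i'm=mw_i\text{ for all }i\}.
\end{equation}
Here $\underline M$ is a Poisson $\underline\A'$-$\underline\A$-bimodule. Suppose the support of $M/\hbar M$ has dimension at most $\dim\L$. Near $x$ it is then contained in $\L$, so $\underline M$ is a free $\C[[\hbar]]$-module of rank $\mult_\L(M/\hbar M)$.

The gradings induce Euler derivations $\eu$ on the completions, with $\eu(\hbar)=d\hbar$. They need not preserve the decompositions, so we correct them. Put $u_i=\eu(w_i)-\frac d2w_i$. Applying $\eu$ to the Weyl relations gives $[u_i,w_j]+[w_i,u_j]=0$. By the Poincar\'e lemma there is $h\in\widehat\A_\hbar$ with $u_i=\hbar^{-1}[h,w_i]$. We normalize $h$ so that its symmetrized expansion in the $w_i$ has no constant term, and define $h'$ in the same way. Then $\mathbf h=(h',h)$ is a pair. Set
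\begin{equation}\label{partial}
\partial=\eu-\hbar^{-1}[h,\bullet]\ \text{ on }\widehat\A_\hbar,\qquad
\partial=\eu-\nabla_{\mathbf h}\ \text{ on }\widehat M,
\end{equation}
for graded $M$, and similarly on $\widehat\A'_\hbar$. These operators satisfy the Leibniz rule for both actions. Since $\partial w_i=\frac d2w_i$ and $\partial w'_i=\frac d2w'_i$, they preserve $\underline\A$, $\underline\A'$ and $\underline M$.

\section{Twisted Poisson modules along a leaf}\label{section classical}
In this section we work modulo $\hbar$. Because $\A'$ and $\A$ may differ, we need a twisted version of Poisson modules.

\begin{definition}
A \emph{twisted Poisson module} is an $A$-module with operators $\nabla_\ba$, depending linearly on a pair $\ba$, such that
\begin{equation}\label{axioms}
\begin{gathered}
[\nabla_\ba,f]=\{\bar\ba,f\}\quad(f\in A),\qquad
\nabla_{\ba\bb}=\bar\ba\nabla_\bb+\bar\bb\nabla_\ba,\\
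[\nabla_\ba,\nabla_\bb]=\nabla_{\{\ba,\bb\}},\qquad
\nabla_{(\hbar c',\hbar c)}=\bar c'-\bar c .
\end{gathered}
\end{equation}
It is \emph{graded} if it is graded over $A$ and $\nabla_\ba$ has degree $\deg\ba-d$.
\end{definition}

If $M$ is a Poisson bimodule, then $M/\hbar M$ is a twisted Poisson module. By the first relation, the annihilator of a twisted Poisson module is a Poisson ideal.

Let $\p\subset A$ be the ideal of $\overline\L$, and let $\hO=\widehat A/\p\widehat A$ be the completed local ring of $\L$ at $x$. Let $N$ be a twisted Poisson module whose $A$-module structure comes from a finitely generated $\widehat A$-module killed by a power of $\p$. Write $\mult N$ for its length at $\p\widehat A$. We call a twisted Poisson $A$-submodule $M\subset N$ \emph{algebraic} if it is finitely generated over $A$ and admits a grading.

\begin{proposition}\label{classical}
The following are true.
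\begin{enumerate}
\item If $M\subset N$ is algebraic, then $\mult_\L M\le|\Gamma|\mult N$.
\item Every ascending chain of algebraic submodules of $N$ stabilizes.
\end{enumerate}
\end{proposition}
\begin{proof}
We proceed in four steps.

\emph{Step 1.} Filter $N$ and its submodules by the annihilators of the ideals $\p^j$. These filtrations are finite, compatible with gradings and with $\nabla$, and inclusions induce injections on successive quotients. So in both parts we may assume $\p N=0$.

Then $N$ is torsion free over $\hO$. Indeed, its torsion submodule is $\nabla$-stable, so the annihilator of that submodule is a nonzero Poisson ideal of $\hO$, hence the unit ideal. Thus $M$ is torsion free over $A/\p$, and multiplicities are ranks.

\emph{Step 2.} We turn to (1), and may assume that $M$ generates $N$ over $\hO$. If $\bar\ba\in\p$, then $\nabla_\ba$ is $A$-linear, because $\p$ is a Poisson ideal. Let $U\subset\End_A(M)$ be the $A$-subalgebra generated by these operators. It is graded and finite over $A$, it acts on $N$, and it is stable under all $[\nabla_\bb,\bullet]$ by \eqref{axioms}.

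Let $R$ be the largest nilpotent ideal of $U$. In characteristic zero it is stable under all derivations, so it is graded and $\nabla$-stable. Filter $M$ and $N$ by the annihilators of the ideals $R^j$. As in Step 1, we may pass to successive quotients and assume that $RM=0$. Then $U\otimes_A\C(\L)$ is a semisimple algebra.

\emph{Step 3.} Let $\E$ be the sheaf on $\L$ defined by $\End_U(M)$. By \eqref{axioms}, the operator $[\nabla_\ba,\bullet]$ on $\E$ depends only on $\bar\ba$, is a derivation in $\bar\ba$, and vanishes for $\bar\ba\in\p$. Since the Poisson structure identifies $\Omega^1_\L$ with the tangent sheaf, these operators define a $\C^*$-invariant flat connection on $\E$. In particular $\E$ is a vector bundle. By Lemma \ref{flat}, $\pi^*\E=\mathcal O_{\tilde\L}\otimes V$, where $V$ is the space of flat sections. Choose $\tilde x\in\pi^{-1}(x)$, so that $\widehat\E=\hO\otimes V$.

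Let $K$ be the kernel of $\widehat M\to N$. It is stable under $\nabla$, and so under $U$. The submodule
\[
\mathcal J=\{e\in\widehat\E\mid e\widehat M\subset K\}
\]
is stable under the connection, so $\mathcal J=\hO\otimes V_0$ for a subspace $V_0\subset V$. Over the fraction field of $\hO$ the algebra $U$ remains semisimple, so $K$ becomes the image of a $U$-linear projector. Therefore $\mathcal J\widehat M\subset K$ has the same rank as $K$.

Consider the algebraic subsheaf $\tilde K=V_0\cdot\pi^*M$ of $\pi^*M$. Its completion at $\tilde x$ is $\mathcal J\widehat M$, so it has corank $\rk N$. The intersection $\bigcap_{\gamma\in\Gamma}\gamma\tilde K$ descends to a subsheaf of $M|_\L$ of corank at most $|\Gamma|\rk N$, whose completion at $x$ lies in $K$. If this subsheaf had positive rank, clearing denominators would give a nonzero element of $M$ that maps to zero in $N$. Hence it has rank zero, which proves (1).

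\emph{Step 4.} Let $M_1\subset M_2\subset\cdots$ be algebraic. By (1), we may assume that they have the same rank. The support of $M_i/M_1$ is then a proper Poisson subvariety of $\overline\L$, so it misses $\L$. As $M_i$ is torsion free, it lies in $H^0(\L,M_1)$. This is a finitely generated $A$-module, since $M_1$ is torsion free and $\overline\L\setminus\L$ has codimension at least 2. This proves (2).
\end{proof}

\section{A cogenerator for a leaf}\label{section cogenerator}
Fix a leaf $\L$ and $\ZZ/d$-graded ideals $\I'\subset\A'$, $\I\subset\A$ such that $\delta(\A'/\I')$ and $\delta(\A/\I)$ are at most $\dim\L$. Let $\mathcal C\subset\HC(\A',\A)$ consist of the bimodules killed by $\I'$ and $\I$. We make no finite length assumption in this section.

\begin{proposition}\label{cogenerator}
There is a HC bimodule $\G$ supported on $\overline\L$ with the following properties.
\begin{enumerate}
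\item For every $\B\in\mathcal C$ there is a morphism $\B\to\G^{\oplus n}$, for some $n$, whose kernel has support disjoint from $\L$.
\item $\mult_\L\G\le|\Gamma_\L|\cdot\mult_\L(\A'/\I')\cdot\mult_\L(\A/\I)$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Matrix coefficients}
Let $\I_\hbar\subset\A_\hbar$ be spanned by the homogeneous elements whose image in $\A$ lies in $\I$. Applying \eqref{decomposition} to $\A_\hbar/\I_\hbar$ gives a quotient $\underline R$ of $\underline\A$ that is free of rank $\mult_\L(\A/\I)$ over $\C[[\hbar]]$. Define $\underline R'$ similarly. The derivation $\partial$ acts on $\underline R'\otimes\underline R^{\mathrm{op}}$.

For $\B\in\mathcal C$ with a good filtration, write $\underline\B$ for the space $\underline M$ attached to $M=\B_\hbar$. It is a module over $\underline R'\otimes\underline R^{\mathrm{op}}$, free of finite rank over $\C[[\hbar]]$. Its annihilator is $\partial$-stable and has torsion free quotient. Choose $\B_0\in\mathcal C$ for which this annihilator has minimal rank, and let $\Lambda$ be the quotient by it. Considering $\B\oplus\B_0$, we see that every $\underline\B$ is a $\Lambda$-module.

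Let ${}^*$ denote the $\C[[\hbar]]$-linear dual, with $\partial\xi=\partial\circ\xi-\xi\circ\partial$. We make $\Lambda^*$ a left $\Lambda$-module by $(rf)(r')=f(r'r)$. Each $\xi\in\underline\B^*$ gives a $\Lambda$-linear map
\begin{equation}\label{coefficients}
\varphi_\xi:\underline\B\to\Lambda^*,\quad \varphi_\xi(b)(r)=\xi(rb),
\qquad\text{and}\qquad [\partial,\varphi_\xi]=\varphi_{\partial\xi}.
\end{equation}
Let $E\subset\Lambda^*$ be the sum of the images of all $\varphi_\xi$ with $\xi\in\underline\B_0^*$. It is $\partial$-stable. It is Poisson, because it is a quotient of a sum of copies of $\underline\B_0$. Since $\Lambda$ acts faithfully on $\underline\B_0$, we have $\hbar^k\Lambda^*\subset E$ for some $k$. Put
\[
\mathcal N=\W\cotimes E,\qquad \eu=\partial+\nabla_{\mathbf h}.
\]
Then $\mathcal N$ is a Poisson $\widehat\A'_\hbar$-$\widehat\A_\hbar$-bimodule. By \eqref{partial}, $\eu$ is compatible with the Euler derivations of both algebras.

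\subsection{The finite part}
Let $\mathcal N^{\mathrm{fin}}$ be the sum of the generalized eigenspaces of $\eu$ in $\mathcal N$. It is a $\C$-graded Poisson $\A'_\hbar$-$\A_\hbar$-bimodule, and $\mathcal N^{\mathrm{fin}}\cap\hbar\mathcal N=\hbar\mathcal N^{\mathrm{fin}}$. Let $\G_\hbar$ be the sum of its finitely generated graded Poisson subbimodules.

\begin{lemma}\label{finite part}
$\G_\hbar$ is finitely generated, and $\mult_\L(\G_\hbar/\hbar\G_\hbar)\le|\Gamma|\rk\Lambda$.
\end{lemma}
\begin{proof}
Let $M\subset\mathcal N^{\mathrm{fin}}$ be a finitely generated graded Poisson subbimodule. Since $\A'_\hbar$ is Noetherian, $\{n\in\mathcal N\mid\hbar n\in M\}$ is again such a subbimodule. Hence $\G_\hbar\cap\hbar\mathcal N=\hbar\G_\hbar$, and $\G_\hbar/\hbar\G_\hbar$ embeds in $N=\mathcal N/\hbar\mathcal N$.

The module $N$ is as in Section \ref{section classical}, with $\mult N=\rk E=\rk\Lambda$. The images of the subbimodules $M$ form a directed family of algebraic submodules of $N$. By Proposition \ref{classical}, this family has a largest member, which satisfies the stated bound. So $\G_\hbar=M+\hbar\G_\hbar$ for some $M$.

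As $\bigcap_j\hbar^j\mathcal N=0$, every nonzero homogeneous element of $\G_\hbar$ is a power of $\hbar$ times an element that is nonzero modulo $\hbar$. The real parts of the degrees occurring in $\G_\hbar$ are therefore bounded from below. The graded Nakayama lemma gives $\G_\hbar=M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cogenerator}]
Put $\G=\G_\hbar/(\hbar-1)\G_\hbar$. By Lemma \ref{finite part}, it is a HC bimodule satisfying (2). It is supported on $\overline\L$, because a power of $\p$ kills $\mathcal N/\hbar\mathcal N$.

Let $\B\in\mathcal C$. The eigenvalues of $\partial$ on $\hbar^j\underline\B^*/\hbar^{j+1}\underline\B^*$ are those on $\underline\B^*/\hbar\underline\B^*$ shifted by $jd$. Thus each generalized eigenspace of $\partial$ in $\underline\B^*/\hbar^j\underline\B^*$ stabilizes as $j$ grows. Passing to the limit, we find a $\C[[\hbar]]$-basis $\xi_1,\dots,\xi_n$ of $\underline\B^*$ consisting of generalized eigenvectors. Define bimodule maps
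\[
\Phi_i=\mathrm{id}_\W\otimes\hbar^k\varphi_{\xi_i}:\ \widehat\B_\hbar\to\mathcal N .
\]
They are jointly injective, since $\varphi_{\xi_i}(b)(1)=\xi_i(b)$.

Bimodule maps commute with $\nabla_{\mathbf h}$. By \eqref{coefficients}, each $\Phi_i$ is therefore a generalized eigenvector of $[\eu,\bullet]$. So it restricts to a map $\B_\hbar\to\mathcal N^{\mathrm{fin}}$ that is graded up to a shift. The image is a finitely generated graded Poisson subbimodule, and so lies in $\G_\hbar$.

We obtain a map $\B_\hbar\to\G_\hbar^{\oplus n}$ whose kernel is graded and has zero completion at $x$. The support of this kernel is a union of leaves that misses $x$, so it misses $\L$. Setting $\hbar=1$ and composing with \eqref{diagonal} proves (1).
\end{proof}

\section{Gluing the leaves}\label{section gluing}
In this section we prove Theorem \ref{main}.

\subsection{Simple objects}
By Losev's appendix to \cite{ES}, a quantization of $X$ has finitely many prime ideals. For a leaf $\L$, let $\mathcal P_\L\subset\A$ be the intersection of the primes $\mathcal P$ with $\delta(\A/\mathcal P)\le\dim\L$. It is stable under filtered automorphisms, hence $\ZZ/d$-graded. Define $\mathcal P'_\L\subset\A'$ in the same way. The next statement contains part (1) of Theorem \ref{main}.

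\begin{proposition}
Let $S$ run over the isomorphism classes of simple HC bimodules whose support contains $\L$ and has dimension $\dim\L$. Then
\[
\sum_S\mult_\L S\le|\Gamma_\L|\cdot\mult_\L(\A'/\mathcal P'_\L)\cdot\mult_\L(\A/\mathcal P_\L).
\]
\end{proposition}
\begin{proof}
The left and right annihilators of a simple bimodule are prime, so each $S$ is killed by $\mathcal P'_\L$ and $\mathcal P_\L$. Apply Proposition \ref{cogenerator} to these ideals. Each $S$ has a nonzero map to $\G$, and so embeds in $\G$. Pairwise non-isomorphic simple subobjects have direct sum, and the bound follows.
\end{proof}

\subsection{Idempotent ideals}
From now on $\A'$ and $\A$ have finite length. Let $\HC_k$ be the subcategory of bimodules with $\delta(\B)\le k$, so that $\HC_{-1}=0$.

The ideals $\I\subset\A$ with $\delta(\A/\I)\le k$ are closed under finite intersections, so there is a smallest one, $\I_k$. It is $\ZZ/d$-graded. It is also idempotent, since $\I_k/\I_k^2$ is finitely generated over $\A/\I_k$. Define $\I'_k$ similarly. By Section \ref{subsection rees},
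\begin{equation}\label{killed}
\B\in\HC_k\iff\I'_k\B=0\iff\B\I_k=0 .
\end{equation}

\begin{lemma}\label{length}
Every HC bimodule has finite length.
\end{lemma}
\begin{proof}
We use induction on $k$. Objects are Noetherian, so it suffices to consider a descending chain $\B_1\supset\B_2\supset\cdots$ in $\HC_k$. The multiplicities along the leaves of dimension $k$ stabilize, say from $\B_i$ onwards. For $j\ge i$ we then have $\B_i/\B_j\in\HC_{k-1}$, so $\B_j\supset\I'_{k-1}\B_i$ by \eqref{killed}. The quotient $\B_i/\I'_{k-1}\B_i$ lies in $\HC_{k-1}$ and has finite length by induction. Hence the chain stabilizes.
\end{proof}

Write $\ell(\B)$ for the length of $\B$. Since simple objects have only scalar endomorphisms, $\dim\Hom(\B_1,\B_2)\le\ell(\B_1)\ell(\B_2)$.

\subsection{Bounding the length}
\begin{proposition}\label{bound}
For each $k$ there is a constant $c_k$ such that $\ell(\B)\le c_k$ for every $\B\in\HC_k$ with multiplicity free socle.
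\end{proposition}
\begin{proof}
We use induction on $k$, starting with $c_{-1}=0$. Let $\B^-$ be the largest subobject of $\B$ that lies in $\HC_{k-1}$, and put $\B^+=\B/\B^-$. The socle of $\B^-$ is multiplicity free, so $\ell(\B^-)\le c_{k-1}$. The quotient $\B^+$ has no nonzero subobject in $\HC_{k-1}$.

\emph{Step 1.} We bound the socle of $\B^+$. Let $S$ be simple with $\delta(S)=k$. By \eqref{killed}, the multiplication map
\[
\tilde S:=\I'_{k-1}\otimes_{\A'}S\to S
\]
is surjective. Let $K_S$ be its kernel.

Given $f:S\to\B^+$, define $\tilde f:\tilde S\to\B$ by $\tilde f(a\otimes s)=ab$, where $b\in\B$ is any lift of $f(s)$. This is a well defined bimodule map, because $\I'_{k-1}\B^-=0$. It sends $K_S$ to $\B^-$. If it vanishes on $K_S$, then it descends to a map $S\to\B$ lifting $f$. Therefore
\[
\dim\Hom(S,\B^+)\le\dim\Hom(S,\B)+\dim\Hom(K_S,\B^-)\le1+c_{k-1}\ell(K_S).
\]
There are finitely many $S$. So the length of the socle of $\B^+$ is at most a constant $s_k$ that does not depend on $\B$.

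\emph{Step 2.} Apply Proposition \ref{cogenerator} to $\I'_k$, $\I_k$ and each leaf of dimension $k$. Let $\G_k$ be the direct sum of the resulting bimodules. There is a map $\B^+\to\G_k^{\oplus n}$ whose kernel lies in $\HC_{k-1}$, and hence is zero. We can choose at most $s_k$ of its $n$ components that are jointly injective on the socle of $\B^+$. They are then jointly injective on $\B^+$. Thus we may take $c_k=c_{k-1}+s_k\,\ell(\G_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Proposition \ref{bound} with $k=\dim X$, there is a HC bimodule $J$ of maximal length among those with multiplicity free socle. Every simple object occurs in its socle, since otherwise we could add it as a direct summand. An essential extension has the same socle, so $J$ has no proper essential extension.

We claim that $J$ is injective. Given $J\subset\B$, let $\B'\subset\B$ be maximal with $\B'\cap J=0$. Then $J\to\B/\B'$ is an essential extension, hence an isomorphism. So the inclusion $J\subset\B$ splits.

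By Lemma \ref{length}, every object embeds in a finite sum of copies of $J$. Thus $J$ is an injective cogenerator with finite dimensional endomorphism algebra. The functor $\B\mapsto\Hom_\C(\Hom(\B,J),\C)$ is therefore an equivalence between $\HC(\A',\A)$ and the category of finite dimensional right $\End(J)$-modules.
\end{proof}

\section{Applications}\label{section applications}
We keep the assumption that $\A'$ and $\A$ have finite length.

\subsection{Induction functors}
Suppose the formal slices of $X$ are conical. There is then an exact restriction functor $\bullet_{\dagger,x}$ from $\HC(\A',\A)$ to HC bimodules over the quantized slice at $x$. A right adjoint on finite dimensional bimodules is given in \cite[Section 2.4]{Lo21a}. Every exact linear functor between finite categories has both adjoints, so we obtain the following.

\begin{corollary}
If the slice algebras also have finite length, for instance in case (a), then $\bullet_{\dagger,x}$ has a left and a right adjoint defined on all HC bimodules.
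\end{corollary}

\subsection{Bimodules of locally finite maps}
For an $\A$-module $M$ and an $\A'$-module $N$, let $L(M,N)$ be the sum of all HC subbimodules of $\Hom_\C(M,N)$. For enveloping algebras this is the bimodule of adjoint-finite maps studied by Joseph.

\begin{corollary}
If $M$ and $N$ have finite length, then $L(M,N)$ is a HC bimodule.
\end{corollary}
\begin{proof}
Let $P$ be a projective generator of $\HC(\A',\A)$. Any HC subbimodule $\B\subset\Hom_\C(M,N)$ satisfies
\[
\ell(\B)\le\dim\Hom(P,\B)\le\dim\Hom_{\A'}(P\otimes_\A M,N).
\]
It suffices to show that the last number is finite. By left exactness, we may assume that $M$ and $N$ are simple.

Suppose $\GK N\ge\GK M$. The module $P\otimes_\A M$ is finitely generated, of Gelfand--Kirillov dimension at most $\GK M$. Any $r$ linearly independent maps from it to $N$ give a surjection onto $N^{\oplus r}$. Comparing growth, we see that $r$ is bounded.

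Suppose $\GK N<\GK M$. We show that $L(M,N)=0$, so that the space in question vanishes. Otherwise, take a nonzero HC subbimodule $\B$ and $m\in M$ with $\B m\ne0$. Let $b_1,\dots,b_n\in\B$ have symbols generating $\gr\B$. The common kernel of the $b_i$ is a proper submodule of $M$, hence zero. There is a constant $c$ with $b_i\A_{\le j}\subset\sum_l\A'_{\le j+c}b_l$ for all $i,j$. So
\[
\dim\A_{\le j}m\le n\dim\sum_l\A'_{\le j+c}\,b_l(m).
\]
This gives $\GK M\le\GK N$, a contradiction.
\end{proof}

\section{Future work}
The algebra $\End(J)$ is obtained above by an existence argument. It would be interesting to describe it by generators and relations, and to decide when it admits a positive grading. One may also ask whether, for a fixed $X$, the categories $\HC(\A_{\lambda'},\A_\lambda)$ fall into finitely many equivalence classes as the parameters vary. Our bounds depend on the ideals $\I_k$, and we do not know how to control these uniformly in the parameter.

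\end{document}
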